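\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Sobolev inequalities on convex boundaries]{Failure of the sharp Sobolev inequality on convex boundaries of manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a compact manifold has nonnegative Ricci curvature and boundary principal curvatures at least one, then its boundary has at least the spectral gap of the unit sphere. We show that in high dimensions this estimate does not extend to the sharp critical Sobolev inequality. The boundary area can be almost that of the sphere, or more, while the volume detected by the Sobolev inequality is an arbitrarily small fraction of it. The proof follows the curvature across the level sets of a warping function, where nonnegativity of the Ricci tensor becomes, in the limit of large dimension, a heat inequality.
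\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main theorems}
Let $(M^n,g)$ be a compact connected Riemannian manifold with boundary $\Sigma$, and write $m=n-1$. We denote by $\II$ the second fundamental form of $\Sigma$ for the outward normal, so that $\II=1$ for the Euclidean unit ball. We consider the conditions
\begin{equation}\label{hyp}
\Ric\ge0\quad\text{in }M,\qquad \II\ge1\quad\text{on }\Sigma .
\end{equation}

If the sectional curvature of $M$ is also nonnegative, the Gauss equation gives $\Ric_\Sigma\ge m-1$, and every comparison theorem for the sphere applies to $\Sigma$. In particular, for $m\ge3$ and $2^*=\frac{2m}{m-2}$, Ilias \cite{Il} gives the sharp Sobolev inequality
\begin{equation}\label{sob}
|\Sigma|^{2/m}\Big(\int_\Sigma|\varphi|^{2^*}\Big)^{2/2^*}\le\int_\Sigma\Big(\frac{4}{m(m-2)}|\nabla\varphi|^2+\varphi^2\Big).
\end{equation}
Under \eqref{hyp} alone there is no pointwise lower bound for $\Ric_\Sigma$. Nevertheless, Xia \cite{Xi} proved that $\lambda_1(\Sigma)\ge m$, which is exactly the linearization of \eqref{sob} at the constant functions. This leads to the following question.

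\medskip
\noindent\textbf{Question.} Does \eqref{hyp} imply \eqref{sob}?
\medskip

A positive answer would prove the conjecture of X.~Wang \cite[Conjecture 2]{Wa} that \eqref{hyp} implies $|\Sigma|\le|\Sp^m|$. To see this, set
\[
S(\Sigma)=\inf_{\varphi\ne0}\frac{\int_\Sigma\big(\frac4{m(m-2)}|\nabla\varphi|^2+\varphi^2\big)}{\big(\int_\Sigma|\varphi|^{2^*}\big)^{2/2^*}},
\qquad V(\Sigma)=S(\Sigma)^{m/2}.
\]
Constant test functions give $V(\Sigma)\le|\Sigma|$, and concentrating test functions give $V(\Sigma)\le|\Sp^m|$ \cite{Au1}. Inequality \eqref{sob} says that $V(\Sigma)=|\Sigma|$. More generally, a bound $V(\Sigma)\ge c|\Sigma|$ would give Wang's conjecture up to the factor $1/c$.

Our main result answers the Question in the negative, and rules out such a bound for every constant $c>0$ independent of the dimension.

\begin{theorem}\label{main}
For every $\varepsilon\in(0,1)$ there is an integer $n(\varepsilon)$ with the following property. If $n\ge n(\varepsilon)$, then the closed $n$-ball carries a smooth metric satisfying \eqref{hyp} whose boundary $\Sigma$ has

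(1) $|\Sigma|\ge(1-\varepsilon)|\Sp^{n-1}|$;

(2) $V(\Sigma)\le\varepsilon\,|\Sp^{n-1}|$.

In particular, \eqref{sob} fails on $\Sigma$ when $\varepsilon<\frac12$.
\end{theorem}

Two other consequences of $\Ric_\Sigma\ge m-1$ fail for the same boundaries. One is the L\'evy--Gromov inequality, and the other is the uniqueness theorem of Bidaut-V\'eron and V\'eron \cite{BV}.

\begin{corollary}\label{cor}
Let $\Sigma$ be as in Theorem \ref{main}, with $\varepsilon<\frac12$.

(1) The normalized isoperimetric profile of $\Sigma$ is somewhere smaller than that of $\Sp^m$.

(2) There is $r_0\in(2,2^*)$ such that, for every $r\in(r_0,2^*]$, the equation
\[
-\Delta_\Sigma u+\frac{m}{r-2}\,u=u^{r-1}
\]
has a nonconstant positive solution.
\end{corollary}

We have not found the Question stated in print, although it arises directly from \cite{Xi,KM,Wa}. Our theorem closes this route to Wang's area conjecture, but it does not decide the conjecture itself. We also do not estimate $n(\varepsilon)$, and we do not answer the Question in low dimensions.

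\subsection{Related results and method of proof}
Kolesnikov and Milman \cite[Section 5.2]{KM} strengthened Xia's estimate to a logarithmic Sobolev inequality when the sectional curvature is nonnegative. Wang \cite{Wa} proved his area conjecture for $n=3$. For higher dimensions he proposed to derive it from a uniqueness conjecture for harmonic functions, which would give a sharp Sobolev \emph{trace} inequality. Xia and Zheng \cite{XZ} proved a relative L\'evy--Gromov inequality for $M$ itself when $n=3$, and asked whether it holds for $n\ge4$. Corollary \ref{cor} concerns $\Sigma$ and does not answer their question.

The closest earlier results are several recent counterexamples. Sun, Wang and Wang \cite{SWW} disproved Escobar's conjecture that \eqref{hyp} forces the first nonzero Steklov eigenvalue to be at least one; see also Girouard and H\'eli\`ere \cite{GH}. Jiang and Sun \cite{JS} gave counterexamples to Wang's uniqueness conjecture. Li and Zhao \cite{LZ} showed that $\lambda_1(\Sigma)\ge m$ can fail under the different hypotheses $\Ric\ge m$ and $\II\ge0$. In \cite{SWW,GH,LZ} a small perturbation of the model lowers an eigenvalue. For \eqref{sob} the corresponding eigenvalue inequality is true, by Xia's theorem, so the failure has to be nonlinear.

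We produce it at a small scale near one boundary point. We first construct a complete manifold $X$ with $\Ric\ge0$ and a totally geodesic hypersurface $Y\subset X$. At infinity $X$ has almost Euclidean volume, but the Sobolev constant of $Y$ is far from the Euclidean one. This contrasts with the sharp inequalities of Brendle \cite{Br} and Balogh--Krist\'aly \cite{BK}, which bound the Sobolev constants of $X$ itself from below in terms of its asymptotic volume ratio. We then find large convex domains in $X$ whose boundaries approach $Y$ on compact sets.

The metric of $X$ is a warped product with fibre $\Sp^{n-2}$ and warping function $\rho$. We regard $\log\rho$ as time. After an anisotropic rescaling, the condition $\Ric\ge0$ becomes a parabolic inequality as $n\to\infty$, and this inequality is solved by the square root of a heat kernel. A large angle deficit can therefore be created near $Y$ and then diffuse away from $Y$, leaving little trace at infinity.

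The idea that a high-dimensional sphere factor turns an elliptic operator into a parabolic one is known from Perelman \cite[Section 6]{Pe}. Rescalings by powers of the dimension are standard in the large dimension limit of general relativity \cite{EST}. Far from the axis our metrics are doubly warped products, of the kind used by Nabonnand \cite{Na} and Kasue--Washio \cite{KW}.

\subsection{Organization of the paper}
Section 2 collects the facts about Sobolev constants and the curvature formulas that we need. In Section 3 we derive and solve the parabolic inequality and construct $X$. In Section 4 we construct the convex domains. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 5.

\section{Preliminaries}

From now on $p=n-2=m-1\geq2$.

\subsection{Sobolev constants}
For a noncompact Riemannian manifold $Y^m$, put
\[
S_0(Y)=\inf_{0\ne\varphi\in C_c^\infty(Y)}\frac{\frac4{m(m-2)}\int_Y|\nabla\varphi|^2}{\big(\int_Y|\varphi|^{2^*}\big)^{2/2^*}} .
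\]
The quotient is invariant under scaling of the metric. By Aubin \cite{Au1} and Talenti \cite{Ta}, $S_0(\R^m)=|\Sp^m|^{2/m}$, and this value is the quotient of
\begin{equation}\label{bubble}
U(x)=(1+|x|^2)^{-(m-2)/2}.
\end{equation}

\subsection{Curvature of warped metrics}
On $\R^{p+1}\times\R$, let $\rho$ be the radial coordinate of the first factor and $y$ the coordinate of the second. We use metrics
\begin{equation}\label{metric}
g=e^{2a}d\rho^2+e^{2b}dy^2+\rho^2g_{\Sp^p},
\end{equation}
where $a$ and $b$ are functions of $(\rho,y)$. Put $e_1=e^{-a}\partial_\rho$ and $e_2=e^{-b}\partial_y$, and let $e$ denote any unit vector tangent to $\Sp^p$.

\begin{lemma}\label{curv}
The tensors $\nabla^2\rho$, $\nabla^2y$ and $\Ric$ have no components mixing $e_1,e_2$ with $\Sp^p$, and the following identities hold.

(1) In the frame $e_1,e_2$,
\[
\nabla^2\rho=\begin{pmatrix}-e^{-2a}a_\rho&-e^{-a-b}a_y\\-e^{-a-b}a_y&e^{-2a}b_\rho\end{pmatrix},\qquad
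\nabla^2y=\begin{pmatrix}e^{-2b}a_y&-e^{-a-b}b_\rho\\-e^{-a-b}b_\rho&-e^{-2b}b_y\end{pmatrix}.
\]
Moreover, $\nabla^2\rho(e,e)=e^{-2a}/\rho$ and $\nabla^2y(e,e)=0$.

(2) The Gauss curvature of $e^{2a}d\rho^2+e^{2b}dy^2$ is
\[
K=-e^{-2a}(b_{\rho\rho}+b_\rho^2-a_\rho b_\rho)-e^{-2b}(a_{yy}+a_y^2-a_yb_y).
\]

(3) For $i,j\in\{1,2\}$,
\begin{align*}
\Ric(e_i,e_j)&=K\delta_{ij}-\frac p\rho\,\nabla^2\rho(e_i,e_j),\\
\Ric(e,e)&=e^{-2a}\,\frac{a_\rho-b_\rho}{\rho}+(p-1)\,\frac{1-e^{-2a}}{\rho^2}.
\end{align*}
\end{lemma}

\begin{proof}
The Christoffel symbols of the two-dimensional base are
\begin{gather*}
\Gamma^\rho_{\rho\rho}=a_\rho,\qquad\Gamma^\rho_{\rho y}=a_y,\qquad\Gamma^\rho_{yy}=-e^{2b-2a}b_\rho,\\
\Gamma^y_{\rho\rho}=-e^{2a-2b}a_y,\qquad\Gamma^y_{\rho y}=b_\rho,\qquad\Gamma^y_{yy}=b_y .
\end{gather*}
These give the two matrices and (2). The remaining identities are the formulas for a warped product with warping function $\rho$ \cite[Section 9.J]{Be}.
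\end{proof}

\section{Propagation of curvature across the level sets of $\rho$}

\subsection{The limit of large dimension}
Introduce the variables
\[
t=\sqrt p\,\log\rho,\qquad\eta=p^{3/4}y .
\]
Let $\alpha(t,\eta)$ and $\beta(t,\eta)$ be smooth functions, independent of $p$, that vanish for $t\le-4$. In \eqref{metric} we take
\begin{equation}\label{ansatz}
a=\frac{\alpha}{p},\qquad b=-\frac{I}{\sqrt p},\qquad I(t,\eta)=\int_{-\infty}^t\beta(t',\eta)\,dt' .
\end{equation}
The metric is Euclidean near $\{\rho=0\}$, so it is smooth on $\R^n$. Write
\[
R_{ij}=\rho^2e^{2a}\Ric(e_i,e_j),\qquad R_s=\rho^2e^{2a}\Ric(e,e),\qquad\omega=\rho e^{a-b}.
\]

\begin{lemma}\label{scaled}
We have
\begin{gather*}
R_{11}=\mathcal K+\sqrt p\,\alpha_t,\qquad R_{22}=\mathcal K+p\beta,\qquad R_{12}=p^{3/4}\omega\,\alpha_\eta,\\
R_s=\frac{\alpha_t}{\sqrt p}+\beta+(p-1)\big(e^{2\alpha/p}-1\big),
\end{gather*}
where
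\[
\mathcal K=\sqrt p\,\beta_t-\beta-\beta^2-\frac{\alpha_t\beta}{\sqrt p}-\omega^2\Big(\sqrt p\,\alpha_{\eta\eta}+\alpha_\eta I_\eta+\frac{\alpha_\eta^2}{\sqrt p}\Big).
\]
\end{lemma}

\begin{proof}
Since $\rho\partial_\rho=\sqrt p\,\partial_t$ and $\partial_y=p^{3/4}\partial_\eta$, we have
\begin{gather*}
\rho a_\rho=\alpha_t/\sqrt p,\qquad\rho b_\rho=-\beta,\qquad\rho^2b_{\rho\rho}=\beta-\sqrt p\,\beta_t,\\
a_y=p^{-1/4}\alpha_\eta,\qquad a_{yy}=\sqrt p\,\alpha_{\eta\eta},\qquad b_y=-p^{1/4}I_\eta .
\end{gather*}
Substituting in Lemma \ref{curv} gives $\rho^2e^{2a}K=\mathcal K$ and the stated formulas.
\end{proof}

On compact sets of the $(t,\eta)$-plane, $\omega=\exp\big((t+I)/\sqrt p+\alpha/p\big)$ tends uniformly to $1$ as $p\to\infty$. Hence, uniformly on compact sets where $\beta>0$,
\begin{equation}\label{limit}
\frac{R_{22}}p\to\beta,\qquad\frac{R_{11}R_{22}-R_{12}^2}{p^{3/2}}\to\beta D,\qquad R_s\to\beta+2\alpha,
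\end{equation}
where
\[
D=\alpha_t+\beta_t-\alpha_{\eta\eta}-\frac{\alpha_\eta^2}{\beta}.
\]
The essential condition is thus $D>0$. If $\alpha=\beta=\sqrt u$, then
\begin{equation}\label{heat}
D=\frac{u_t-\frac12u_{\eta\eta}}{\sqrt u}.
\end{equation}

\subsection{Solving the parabolic inequality}
We need a solution that is large at $\eta=0$ for a while and small at late times.

\begin{lemma}\label{profile}
Let $\Lambda>0$ and $0<\sigma\le\frac12$. There are $L>0$, $t_*>1$, and smooth functions $\alpha,\beta\ge0$ on $\R^2$, even and $L$-periodic in $\eta$, with the following properties.

(1) For $t\le-4$ we have $\alpha=\beta=0$. For $t>-4$ we have $\beta>0$ and $D>0$.

(2) For $-4\le t\le-3$, the functions $\alpha$ and $\beta$ are equal and independent of $\eta$, and $\beta\le\min\{1,\beta_t\}$.

(3) For $t\ge t_*$, they are independent of $\eta$ and satisfy
\[
\beta\le1,\qquad\beta_t\ge-\beta,\qquad\alpha_t\ge2\beta .
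\]
As $t\to\infty$, we have $\alpha_t\to0$, and $\alpha$ converges to a limit $\alpha_\infty\le5\sigma$.

(4) For $|t|\le1$ we have $\alpha(t,0)\ge\Lambda$.
\end{lemma}

\begin{proof}
Put $s=t+4$, and for $s>0$ define
\[
c=\sigma^2e^{-2/s},\qquad G=\sqrt5\,\Lambda^2\sum_{j\in\mathbb Z}s^{-1/2}e^{-(\eta-jL)^2/(2s)} .
\]
Then $G>0$ and $G_t=\frac12G_{\eta\eta}$. The mean of $G$ over a period is $\sqrt{10\pi}\,\Lambda^2/L$, and we choose $L$ so that this equals $\sigma^2$. By Poisson summation, $G-\sigma^2$ tends to zero exponentially as $t\to\infty$, uniformly in $\eta$. On the other hand, $c_t=2c/s^2$ is positive and decays only polynomially.

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Choose $t_1\ge1$ so large that
\[
(\max\chi')\,|G-\sigma^2|<c_t\qquad\text{for }t\ge t_1 .
\]
For $s>0$, set
\[
u=c+\chi(s-1)\Big[G-\chi(t-t_1)(G-\sigma^2)\Big].
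\]
The bracket is a convex combination of $G$ and $\sigma^2$, so $u\ge c>0$. Furthermore,
\begin{equation}\label{super}
u_t-\tfrac12u_{\eta\eta}=c_t+\chi'(s-1)\,G-\chi'(t-t_1)(G-\sigma^2)>0 .
\end{equation}

Let $w=\sqrt u$ for $s>0$ and $w=0$ for $s\le0$. Since $w=\sigma e^{-1/s}$ for $0<s\le1$, the function $w$ is smooth. For $t\ge t_2:=t_1+1$ we have $w=\sqrt{c+\sigma^2}$. This is independent of $\eta$ and increases to $w_\infty=\sqrt2\,\sigma$, with $w_t\to0$. Finally, define
\[
\psi(t)=\exp\Big(-\int_{-\infty}^t\chi(t'-t_2)\,dt'\Big),\qquad\beta=\psi w,\qquad\alpha=w+2w_\infty(1-\psi),
\]
and put $t_*=t_2+1$.

For $-4<t\le t_2$ we have $\alpha=\beta=w$, so $D>0$ by \eqref{heat} and \eqref{super}. For $t\ge t_2$,
\[
D=\alpha_t+\beta_t=(1+\psi)w_t+(2w_\infty-w)|\psi'|>0 .
\]
This proves (1). Property (2) follows from $w_t=w/s^2$ for $0<s\le1$.

For $t\ge t_*$ we have $\psi'=-\psi$, and therefore
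\[
\beta_t=\psi w_t-\beta\ge-\beta,\qquad\alpha_t=w_t+2w_\infty\psi\ge2\beta .
\]
Also $\beta\le w_\infty\le1$, $\alpha_t\to0$ and $\alpha_\infty=3\sqrt2\,\sigma\le5\sigma$. This proves (3).

If $|t|\le1$, then $3\le s\le5$ and $u=c+G$. The term $j=0$ of $G$ gives $u(t,0)\ge\Lambda^2$, which proves (4).
\end{proof}

Property (3) also implies that $\beta\to0$ as $t\to\infty$ and that $\int_{t_*}^\infty\beta\,dt<\infty$.

\subsection{The complete model}
Fix $\alpha$ and $\beta$ as in Lemma \ref{profile}. Let $X$ be $\R^n$ with the metric given by \eqref{metric} and \eqref{ansatz}. The hypersurface $Y=\{y=0\}$ is the fixed set of an isometric reflection, so it is totally geodesic.

\begin{proposition}\label{model}
For all sufficiently large $p$, the manifold $X$ is complete, has $\Ric\ge0$, and satisfies
\[
S_0(Y)^{m/2}\le2e^{-\Lambda/4}\,|\Sp^m| .
\]
\end{proposition}

\begin{proof}
The functions $a$ and $b$ are bounded. The metric is therefore uniformly equivalent to the Euclidean one, and is complete. It is flat for $t\le-4$. We check the Ricci curvature in the three remaining regions.

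\textbf{Case 1:} $-3\le t\le t_*$. Modulo the period in $\eta$ this region is compact, and on it $\beta>0$, $D>0$ and $\alpha\ge0$. By \eqref{limit}, $\Ric>0$ there for large $p$.

In the other two regions $\alpha$ is independent of $\eta$. Thus $R_{12}=0$, and the term of $\mathcal K$ containing $\omega$ vanishes. Also $R_s\ge0$, since $\alpha,\beta,\alpha_t\ge0$. It remains to consider $R_{11}$ and $R_{22}$.

\textbf{Case 2:} $-4\le t\le-3$. By Lemma \ref{scaled} and Lemma \ref{profile}(2),
\begin{align*}
R_{11}&=2\sqrt p\,\beta_t-\beta-\beta^2-\frac{\beta_t\beta}{\sqrt p}\ge(2\sqrt p-3)\beta_t,\\
R_{22}&=(p-1)\beta+\sqrt p\,\beta_t-\beta^2-\frac{\beta_t\beta}{\sqrt p}\ge(p-2)\beta+(\sqrt p-1)\beta_t .
\end{align*}

\textbf{Case 3:} $t\ge t_*$. By Lemma \ref{profile}(3), we have $\alpha_t+\beta_t\ge\frac12\alpha_t$ and $\beta+\beta^2\le\alpha_t$, and $\alpha_t$ is bounded. Hence
\[
R_{11}\ge\Big(\frac{\sqrt p}2-2\Big)\alpha_t,\qquad R_{22}\ge\Big(p-\sqrt p-2-\sup_{t\ge t_*}\alpha_t\Big)\beta .
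\]
All these lower bounds are nonnegative for large $p$, so $\Ric\ge0$.

We now estimate $S_0(Y)$. The metric on $Y=\R^m$ is $e^{2a(\rho,0)}d\rho^2+\rho^2g_{\Sp^p}$. It is uniformly equivalent to the Euclidean metric, so after a cutoff argument we may use the function $U$ of \eqref{bubble} as a test function. Since $a\ge0$,
\[
\int_Y|\nabla U|^2=\int_{\R^m}e^{-a}|\nabla U|^2\,dx\le\int_{\R^m}|\nabla U|^2\,dx,\qquad
\int_YU^{2^*}=\int_{\R^m}e^aU^{2^*}dx .
\]
For the probability measure proportional to $U^{2^*}dx$, the variable $t$ has density proportional to $\cosh^{-m}(t/\sqrt p)$. As $p\to\infty$ this function converges to $e^{-t^2/2}$, and
\[
\cosh^{-m}(t/\sqrt p)\le\Big(1+\frac{t^2}{2p}\Big)^{-p}\le\frac1{1+t^2/2}.
\]
By dominated convergence, the probability of $\{|t|\le1\}$ tends to its standard Gaussian value, which exceeds $\frac12$. On this set $e^a\ge1+\Lambda/p$, by Lemma \ref{profile}(4). Thus for large $p$,
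\[
\int_YU^{2^*}\ge\Big(1+\frac\Lambda{2p}\Big)\int_{\R^m}U^{2^*}dx,
\]
and consequently
\[
S_0(Y)^{m/2}\le\Big(1+\frac\Lambda{2p}\Big)^{-(m-2)/2}|\Sp^m| .
\]
The coefficient on the right tends to $e^{-\Lambda/4}$.
\end{proof}

\section{Convex domains in the model}

In this section $p$ is fixed. We first normalize the coordinate $y$. Let $b_\infty(y)=\lim_{\rho\to\infty}b(\rho,y)$, and replace $y$ by $\int_0^ye^{b_\infty}$. The metric keeps the form \eqref{metric}, now with $b=p^{-1/2}\int_t^\infty\beta$, and $Y$ is still $\{y=0\}$. By Lemma \ref{profile}, the coefficients have the following properties.
\begin{itemize}
\item[(i)] The functions $a$ and $b$ are even in $y$ and periodic in $y$, with some period $\ell>0$.
\item[(ii)] For small $\rho$ we have $a=0$ and $b_\rho=0$.
\item[(iii)] For large $\rho$, the functions $a$ and $b$ are independent of $y$. As $\rho\to\infty$ we have $b\to0$ and $e^a\to A:=e^{\alpha_\infty/p}$. The function $|a_\rho|+|b_\rho|$ is integrable at infinity and is $o(1/\rho)$.
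\end{itemize}

\subsection{A convex function}
Our domains are modelled on the balls $A^2\rho^2+(y-R)^2\le R^2$. To make them convex near the axis, we replace $A^2\rho^2$ by a more convex function with the same growth.

Choose a smooth nonincreasing function $k$ on $[0,\infty)$, constant near $0$, such that
\[
k(\rho)\ge2e^{(2a-b)(\rho,0)},\qquad\lim_{\rho\to\infty}k(\rho)=2A^2 .
\]
By (ii) and (iii), we can also choose smooth functions $E_1,E_2\ge0$, vanishing near $0$, such that
\[
E_1(\rho)\ge2e^{(2a-2b)(\rho,0)}\max_y|a_{yy}(\rho,y)|,\qquad E_2(\rho)\ge|2b_\rho-a_\rho|(\rho,0).
\]
We take $E_1$ with compact support, and $E_2$ integrable and $o(1/\rho)$. Let $q$ be the solution of
\begin{equation}\label{ode}
q''=k+E_1q+E_2q',\qquad q(0)=q'(0)=0 .
\end{equation}

\begin{lemma}\label{q}
The function $q(\rho)$ is smooth on $\R^{p+1}$ and strictly convex in the Euclidean sense, and $q'(\rho)\ge\rho k(\rho)$. As $\rho\to\infty$,
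\[
q''\to2A^2,\qquad q'\sim2A^2\rho,\qquad q\sim A^2\rho^2 .
\]
\end{lemma}

\begin{proof}
Near $0$ we have $q=\frac12k(0)\rho^2$. The coefficients of \eqref{ode} are nonnegative and $k>0$, so $q$ and $q'$ stay positive for $\rho>0$, and $q''\ge k$. Since $k$ is nonincreasing, $q'\ge\rho k$.

Beyond the support of $E_1$ we have $\big(q'e^{-\int_0^\rho E_2}\big)'\le k$, so $q'=O(\rho)$. Hence $E_2q'\to0$, and \eqref{ode} gives $q''\to2A^2$. The other two limits follow by integration.
\end{proof}

\subsection{Estimates on the boundary}
For $R\in\{\ell,2\ell,3\ell,\dots\}$, define
\[
z=y-R,\qquad\Phi=q(\rho)+z^2,\qquad M_R=\{\Phi\le R^2\},\qquad\Sigma_R=\partial M_R .
\]
In the Euclidean coordinates $M_R$ is a smooth convex body, so it is diffeomorphic to the closed ball. By (i), the reflection $z\mapsto-z$ is an isometry of $M_R$. Let $\kappa_R$ be the minimum of the principal curvatures of $\Sigma_R$ in $X$.

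\begin{proposition}\label{cap}
As $R\to\infty$,

(1) $\liminf R\,\kappa_R\ge1$;

(2) $\liminf R^{-m}|\Sigma_R|\ge e^{-\alpha_\infty}|\Sp^m|$.
\end{proposition}

\begin{proof}
The second fundamental form is the restriction of $\nabla^2\Phi/|\nabla\Phi|$, and
\[
\nabla\Phi=e^{-a}q'\,e_1+2ze^{-b}\,e_2 .
\]
By continuity it suffices to consider points with $\rho>0$. There the principal directions are the unit vectors $e$ tangent to $\Sp^p$ and the unit vector $\tau=\tau_1e_1+\tau_2e_2$ satisfying
\begin{equation}\label{tangent}
e^{-a}q'\tau_1+2ze^{-b}\tau_2=0 .
\end{equation}
We have
\[
\nabla^2\Phi=q''d\rho^2+q'\nabla^2\rho+2\,dy^2+2z\nabla^2y .
\]
Lemma \ref{curv}(1) gives $\nabla^2\Phi(e,e)=e^{-2a}q'/\rho$. Using \eqref{tangent} to rewrite the mixed term containing $zb_\rho$, it also gives
\begin{equation}\label{hess}
\begin{aligned}
\nabla^2\Phi(\tau,\tau)={}&\tau_1^2\Big[e^{-2a}\big(q''+(2b_\rho-a_\rho)q'\big)+2ze^{-2b}a_y\Big]-2\tau_1\tau_2\,e^{-a-b}a_yq'\\
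&+\tau_2^2\Big[e^{-2a}b_\rho q'+2e^{-2b}(1-zb_y)\Big].
\end{aligned}
\end{equation}
To prove (1), take any sequence $R\to\infty$ and any points on $\Sigma_R$. After passing to a subsequence, one of two cases occurs.

\textbf{Case 1:} $\rho\to\infty$. Then $a_y=b_y=0$ eventually. By (iii) and Lemma \ref{q}, both $a_\rho q'$ and $b_\rho q'$ tend to zero, and both $\nabla^2\Phi(e,e)$ and $\nabla^2\Phi(\tau,\tau)$ tend to $2$. Moreover,
\[
|\nabla\Phi|^2=(4+o(1))(q+z^2)=(4+o(1))R^2 .
\]
All principal curvatures are therefore $(1+o(1))/R$.

\textbf{Case 2:} $\rho\to\rho_*<\infty$. By symmetry we may assume $z<0$. Then
\[
0\le y=R-\sqrt{R^2-q}\le q/R .
\]
It follows that $y\to0$, $\tau_2\to0$ and $|\nabla\Phi|/R\to2e^{-b(\rho_*,0)}$. By (i), $a_y$ and $b_y$ vanish at $y=0$. Hence $zb_y$ is bounded, and
\[
|2za_y|\le2q\max_y|a_{yy}(\rho,y)| .
\]
The last two terms of \eqref{hess} thus tend to zero. Evaluating the coefficients at $(\rho_*,0)$ and using \eqref{ode}, we obtain
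\[
\liminf\nabla^2\Phi(\tau,\tau)\ge e^{-2a}\big(q''-E_2q'-E_1q\big)=e^{-2a}k\ge2e^{-b}.
\]
The same lower bound holds for $\nabla^2\Phi(e,e)$, because $q'\ge\rho k$. All principal curvatures are therefore at least $(1-o(1))/R$. This proves (1).

For (2), parametrize the meridian of $\Sigma_R$ by $\theta\in(0,\pi)$, where
\[
q(\rho)=R^2\sin^2\theta,\qquad z=-R\cos\theta .
\]
For fixed $\theta$, Lemma \ref{q} gives $\rho/R\to A^{-1}\sin\theta$ and $\rho_\theta/R\to A^{-1}\cos\theta$. Since
\[
|\Sigma_R|=|\Sp^p|\int_0^\pi\rho^p\sqrt{e^{2a}\rho_\theta^2+e^{2b}z_\theta^2}\;d\theta,
\]
Fatou's lemma and (iii) yield
\[
\liminf R^{-m}|\Sigma_R|\ge A^{-p}|\Sp^p|\int_0^\pi\sin^p\theta\,d\theta=e^{-\alpha_\infty}|\Sp^m| .\qedhere
\]
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\Lambda>0$ and $\sigma\in(0,\frac12]$ such that
\[
2e^{-\Lambda/4}<\varepsilon,\qquad e^{-5\sigma}>1-\varepsilon .
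\]
Take $\alpha$ and $\beta$ from Lemma \ref{profile}; they do not depend on the dimension. Choose $n(\varepsilon)$ so that Proposition \ref{model} holds whenever $n=p+2\ge n(\varepsilon)$, and fix such an $n$.

For large $R$, put $\mu_R=\min\{\kappa_R,1/R\}$. By Proposition \ref{cap}(1), $\mu_R>0$ and $R\mu_R\to1$. The manifold $(M_R,\mu_R^2g)$ is a ball with $\Ric\ge0$ and $\II\ge1$. Denote its boundary by $\widehat\Sigma_R$. Proposition \ref{cap}(2) gives
\[
\liminf|\widehat\Sigma_R|\ge e^{-5\sigma}|\Sp^m|>(1-\varepsilon)|\Sp^m| .
\]

Now let $0\ne\varphi\in C_c^\infty(Y)$. Over a neighbourhood of its support, the lower half of $\Sigma_R$ is the graph of $R-\sqrt{R^2-q(\rho)}$, and this function tends smoothly to zero. Lift $\varphi$ to the graph and extend it by zero to $\Sigma_R$. With all integrals taken in the unscaled metric $g$, we have
\[
S(\widehat\Sigma_R)\le\frac{\int_{\Sigma_R}\big(\frac4{m(m-2)}|\nabla\varphi|^2+\mu_R^2\varphi^2\big)}{\big(\int_{\Sigma_R}|\varphi|^{2^*}\big)^{2/2^*}}
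\longrightarrow\frac{\frac4{m(m-2)}\int_Y|\nabla\varphi|^2}{\big(\int_Y|\varphi|^{2^*}\big)^{2/2^*}} .
\]
Taking the infimum over $\varphi$ and using Proposition \ref{model}, we find
\[
\limsup V(\widehat\Sigma_R)\le S_0(Y)^{m/2}<\varepsilon|\Sp^m| .
\]
Both conclusions of the theorem therefore hold for all sufficiently large $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the normalized isoperimetric profile of $\Sigma$ were everywhere at least that of $\Sp^m$. For the normalized measures, symmetrization onto $\Sp^m$ would then preserve all $L^r$ norms and would not increase the Dirichlet integral. The sharp Sobolev inequality on $\Sp^m$ would give \eqref{sob}, as in \cite{Il}. This contradicts Theorem \ref{main} and proves (1).

For (2), consider for $2<r\le2^*$ the quotient
\[
Q_r(\varphi)=\frac{\int_\Sigma\big(\frac{r-2}m|\nabla\varphi|^2+\varphi^2\big)}{\big(\int_\Sigma|\varphi|^r\big)^{2/r}} .
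\]
Since $\frac{2^*-2}m=\frac4{m(m-2)}$ and $V(\Sigma)<|\Sigma|$, some smooth $\varphi$ satisfies $Q_{2^*}(\varphi)<Q_{2^*}(1)$. By continuity, $Q_r(\varphi)<Q_r(1)$ for all $r$ in an interval $(r_0,2^*]$.

For $r<2^*$, the infimum of $Q_r$ is attained because the Sobolev embedding is compact. For $r=2^*$, Aubin's criterion \cite{Au2} states that it is attained whenever $S(\Sigma)<|\Sp^m|^{2/m}$, and this holds by Theorem \ref{main}(2). In either case there is a smooth positive minimizer, and it is not constant. A constant multiple of it solves the stated equation.
\end{proof}

\end{document}
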